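\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\B}{\bar B}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\nxt}{\mathrm{Next}}
\newcommand{\ep}{\varepsilon}

\title{An Optimal Time Algorithm For $k$-Nearest Neighbor Search\\ Using a Guided Cover Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a set of $n$ points in a metric space, let $q$ be a query point, and let $c$ be the expansion constant of $R\cup\{q\}$.
At ICML 2023, Elkin and Kurlin proved that a compressed cover tree finds $k$ nearest neighbors of $q$ in time $O((c^{12}\log n+c^3k)\log k)$.
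This paper shows that the optimal expected query time is
$$\Theta\big(\min\{n,\ c^2\log_c n+ck\}\big)$$
for all $1\le k\le n$ and $c\geq 4$, with no hidden dimensionality factor.
The upper bound uses a new guided cover tree of size $c^{O(1)}n$, built in time $c^{O(1)}n\log n$, and its answers are always exact.
The lower bound allows unlimited preprocessing.
A deterministic search needs only the extra term $c^3$.
A deterministic search in $O(n)$ space needs only an extra term $c^{O(1)}$, independent of $n$ and $k$.
Two further lower bounds show that neither extra term can be removed.
\end{abstract}

\section{The Exact Neighbor Search, Overview Of Results}\label{sec:intro}

The exact $k$-nearest neighbor problem asks us to preprocess a finite reference set $R$ in a metric space $(X,d)$ so that the $k$ points of $R$ closest to a query $q\in X$ can be reported quickly.
We write $n=|R|\geq 2$ and $\B(x,t)=\{y\in R\mid d(x,y)\le t\}$.

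\begin{dfn}[$k$ nearest neighbors]
Sort the distances from $q$ to the points of $R$ as $d_1\le\dots\le d_n$.
A set of \emph{$k$ nearest neighbors} of $q$ is any $k$-point subset of $R$ whose distances to $q$ are $d_1,\dots,d_k$.
\end{dfn}

\begin{dfn}[expansion constants \cite{KR,EK}]
For a finite $A\subseteq X$, the \emph{expansion constant} $c(A)$ is the least $\gamma\geq2$ such that doubling the radius of a closed ball centered in $A$ multiplies its number of points of $A$ by at most $\gamma$.
The \emph{minimized expansion constant} is
$$c_m(R)=\lim_{\xi\to0^+}\ \inf_{A}\ \sup_{p\in A,\ t>\xi}
\frac{|\{a\in A\mid d(p,a)\le 2t\}|}{|\{a\in A\mid d(p,a)\le t\}|},$$
where $A$ runs over locally finite sets with $R\subseteq A\subseteq X$.
In all upper bounds, $c=c(R\cup\{q\})$ and $\kappa=\max\{2,c_m(R)\}$.
Taking $A=R$ gives $\kappa\le c(R)$.
\end{dfn}

\begin{prob}[optimal neighbor search]\label{pro:main}
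Find the least possible query time as a function of $n,k,c$, up to an absolute constant factor.
Attain it by a structure whose size is linear in $n$ and whose construction time is near-linear in $n$.
\end{prob}

We work in the usual black-box model \cite{KL05}, where the metric is accessible only by evaluating distances.
A distance evaluation, an arithmetic operation, computing $\lfloor\log_2x\rfloor$ or $2^i$, and drawing a random integer each take unit time.
All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.
Our algorithms are not given $c$ or $\kappa$.

\medskip\noindent\textbf{Metric skip lists.}
In 2002, Karger and Ruhl \cite{KR} introduced the expansion constant and a random walk that reaches a nearest neighbor in $O(\log n)$ steps.
A step from $p$ inspects $\Theta(c^3)$ random points of $\B(p,2d(p,q))$.
For constant $c$, Hildrum, Kubiatowicz and Rao \cite{HKR} obtained linear space.
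In 2026, Ding, Garg, Gu and Sun \cite{DGGS} proved expected times $O(n\log n)$ to build a metric skip list and $O(\log n)$ to find one neighbor, again for constant $c$.

\medskip\noindent\textbf{Navigating nets and net-trees.}
In 2004, Krauthgamer and Lee \cite[Theorem~2.7]{KL04} stated the query time $c^{O(1)}(\log n+k)$ with an unspecified exponent.
The structures in \cite{HM,CG} find approximate neighbors in logarithmic time with a factor polynomial in the doubling constant.
This constant can be much smaller than $c$, but it does not control the exact search.

\medskip\noindent\textbf{Cover trees.}
Beygelzimer, Kakade and Langford \cite{BKL} proposed a deterministic structure of size $O(n)$.
After gaps in its analysis were found \cite{Cu,EK22}, Elkin and Kurlin \cite[Theorem~4.9]{EK} proved the query time
\begin{equation}\label{eq:EK}
O\big(c^2\log k\cdot(\kappa^{10}\log n+ck)\big)
\end{equation}
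for a compressed cover tree built in time $O(\kappa^8c(R)^2n\log n)$.
Here $\log k$ is read as at least $1$.

\medskip\noindent\textbf{Lower bounds.}
Some metrics of doubling dimension $\dim$ require $2^{\Omega(\dim)}\log n$ distance evaluations \cite{KL04}.
The example of Karbasi, Ioannidis and Massouli\'e \cite{KIM} gives $\Omega(c\log_cn)$.
We know of no earlier lower bound that is superlinear in $c$.

\medskip\noindent\textbf{New contributions.}
This paper solves Problem~\ref{pro:main}, see Table~\ref{tab}.
Set $T^*=c^2\log_cn+ck$.
\begin{itemize}
\item Main Theorem~\ref{thm:main} finds $k$ nearest neighbors in expected time $O(\min\{n,T^*\})$.
Theorem~\ref{thm:lb} gives a matching lower bound for all $n,k$ and $c\geq4$.
\item Theorem~\ref{thm:main} also gives the deterministic time $O(\min\{n,T^*+c^3\})$.
By Theorem~\ref{thm:lbdet}, this is optimal among deterministic algorithms whenever $k\geq c$ or $n\geq c^c$.
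\item Corollary~\ref{cor:linear} improves (\ref{eq:EK}) to $O(T^*+\kappa^7c\log c)$ in the setting of \cite{EK}: worst-case time and $O(n)$ space.
By Theorem~\ref{thm:lbspace}, the time $O(T^*)$ is impossible in $O(n)$ space.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Query times for exact $k$-nearest neighbors, where $T^*=c^2\log_cn+ck$.}\label{tab}
\smallskip\small
\begin{tabular}{|l|l|l|l|}
\hline
Result & query time & space & algorithm\\
\hline
\cite[Theorem 4.9]{EK} & $O((\kappa^{10}c^2\log n+c^3k)\log k)$ & $O(n)$ & deterministic\\
\hline
Theorem \ref{thm:main}(a) & $O(\min\{n,T^*\})$ & $\kappa^{O(1)}n$ & randomized\\
Theorem \ref{thm:lb} & $\Omega(\min\{n,T^*\})$ & any & randomized\\
\hline
Theorem \ref{thm:main}(b) & $O(\min\{n,T^*+c^3\})$ & $\kappa^{O(1)}n$ & deterministic\\
Theorem \ref{thm:lbdet} & $\Omega(\min\{n,T^*+c^2\min\{k,c\}\})$ & any & deterministic\\
\hline
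Corollary \ref{cor:linear} & $O(T^*+\kappa^7c\log c)$ & $O(n)$ & deterministic\\
Theorem \ref{thm:lbspace} & $\Omega(c^3/\log^2c)$ for some $n,k$ with $T^*=O(c^2)$ & $O(n)$ & randomized\\
\hline
\end{tabular}
\end{table}

\section{A New Guided Cover Tree}\label{sec:tree}

This section adds short lists, called guides, to a compressed cover tree.
A guide lets a query descend one level after $O(c^2)$ distance evaluations, without inspecting all nearby nodes.
Proofs omitted from this section are in Appendix~\ref{app:tree}.

A set is \emph{$\delta$-sparse} if all distances between its distinct points exceed $\delta$.

\begin{lem}[packing, {\cite[Lemmas 1.5 and 2.2]{EK}}]\label{lem:pack}
Let a $\delta$-sparse set $S\subseteq R$ lie in a ball of radius $t>\delta$.
If an integer $j$ satisfies $4t/\delta+1\le2^j$, then $|S|\le\kappa^j$.
\end{lem}

With $c(R)$ in place of $\kappa$, this holds because the disjoint balls $\B(u,\delta/2)$, $u\in S$, lie in $\B(v,2t+\delta/2)$, where $v$ is the center of the one with the fewest points.
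We use no other property of $\kappa\le c(R)$, so the reader may take $\kappa=c(R)$ throughout.

\begin{lem}[balls around a query]\label{lem:balls}
We have $c(R)\le2c$ and $c\le n+1$, so $c^2=O(c^2\log_cn)$.
For any integer $j\geq0$, at most $c^jk$ points $x\in R$ satisfy $d(q,x)<2^jd_k$.
\end{lem}

An integer $j$ is an \emph{occupied scale} of $x\in X$ if some $u\in R$ has $2^j<d(x,u)\le2^{j+1}$.
The next lemma sharpens the growth argument of \cite[Lemmas 2.4 and 2.5]{EK} by one factor of $c$.

\begin{lem}[occupied scales]\label{lem:scales}
Let $x\in X$ and $\gamma=c(R\cup\{x\})$.
For any integer $M\geq1$, there are $O(1+\gamma\log M)$ occupied scales $j$ of $x$ with $|\B(x,2^j)|<M$.
In particular, $x$ has $O(\gamma\log n)$ occupied scales.
\end{lem}

\begin{dfn}[a compressed cover tree \cite{EK}]\label{dfn:tree}
A \emph{compressed cover tree} $\T(R)$ is a tree on $R$ with a root $r$ of level $l(r)=+\infty$.
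Every other point $x$ has an integer level $l(x)$ and a parent $p$ with $l(p)>l(x)$ and $d(x,p)\le2^{l(x)+1}$.
Every set $C_i=\{p\mid l(p)\geq i\}$ is $2^i$-sparse.

Let $a_i(x)$ be the first point of $C_i$ on the path from $x$ to $r$.
The \emph{cell} of $p\in C_i$ is $S_i(p)=\{x\in R\mid a_i(x)=p\}$.
\end{dfn}

Summing a geometric series along the path gives
\begin{equation}\label{eq:cell}
d(x,a_i(x))<2^{i+1}.
\end{equation}
The children of each node are stored by decreasing level, with suffix sums of their subtree sizes.
Whenever $p\in C_i$ is kept in a list, it carries a pointer to its first child of level below $i$.
Then $|S_i(p)|$ is available in constant time, and $S_i(p)$ can be listed in time $O(|S_i(p)|)$.

\begin{dfn}[states]\label{dfn:state}
A pair $(p,i)$ with $p\in C_i$ is a \emph{state} if some $u\in C_{i-1}\setminus\{p\}$ has $d(p,u)\le9\cdot2^i$.
Its \emph{frontier} and \emph{weight} are
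$$N(p,i)=C_i\cap\B(p,19\cdot2^i),\qquad
\omega(p,i)=\sum_{u\in C_i\cap\B(p,7\cdot2^i)}|S_i(u)|.$$
Let $\nxt(p,i)$ be the largest $j<i$ such that $(p,j)$ is a state, or $-\infty$ if there is none.
\end{dfn}

By (\ref{eq:cell}), the weight satisfies
\begin{equation}\label{eq:weight}
|\B(p,5\cdot2^i)|\le\omega(p,i)\le|\B(p,9\cdot2^i)|.
\end{equation}

\begin{lem}[gaps between states]\label{lem:gap}
If $p\in C_j$ and $(p,j)$ is not a state, then no $x\in R$ has $2^j\le d(p,x)\le2^{j+3}$.
The root has a highest state $(r,i_0)$, and $S_{i_0}(r)=R$.
\end{lem}

The \emph{greedy $\delta$-net} of an ordered set is the list obtained by scanning the set and keeping each point that is farther than $\delta$ from all points kept so far.
Every point $y$ of the set is within $\delta$ of a kept point that comes no later than $y$.
Ordering a net by local density is a known device, see the density nets in \cite{CDG}.
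Our guide scans both from dense to sparse regions and from sparse to dense ones.

\begin{dfn}[a guide]\label{dfn:guide}
Fix a state $(p,i)$ and measure distances in units of $2^i$.
Set $\eta=2^{-7}$, $Y=C_{i-8}\cap\B(p,5)$, and $t_j=4(3/4)^j$ for $j=0,\dots,9$.
For $z\in Y$, define
$$\hat B(z,t)=\{x\in R\mid d(z,a_{i-8}(x))\le t+\eta\},\qquad w(z,t)=|\hat B(z,t)|.$$
By (\ref{eq:cell}), $\B(z,t)\subseteq\hat B(z,t)\subseteq\B(z,t+2\eta)$.
The \emph{guide} of $(p,i)$ consists of the following.
\begin{enumerate}[label=(\alph*)]
\item The \emph{heavy list} is the greedy $(\frac12+4\eta)$-net of $Y$ ordered by decreasing $w(\cdot,\frac14)$.
\item The \emph{start} $z_0\in Y$ minimizes $w(\cdot,t_0)$.
\item For $z\in Y$ and $0\le j\le8$, the \emph{light list} $L_j(z)$ is the greedy $(2t_j+4\eta)$-net of the set
$$Z_j(z)=\{v\in Y\mid d(z,v)\le3t_j-2\eta,\ \ w(v,t_j)\geq w(z,t_j)\}$$
ordered by increasing $w(\cdot,t_{j+1})$.
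\end{enumerate}
\end{dfn}

The usual packing argument compares balls with different centers and loses extra factors of $c$.
The condition on $w$ in $Z_j(z)$ lets us compare two concentric balls instead.

\begin{lem}[width of a light list]\label{lem:width}
Every light list has at most $c(R)^2$ entries.
\end{lem}
\begin{proof}
The sets $\hat B(v,t_j)$ for $v\in L_j(z)$ are disjoint and lie in $\B(z,4t_j)$.
Each has at least $w(z,t_j)\geq|\B(z,t_j)|\geq|\B(z,4t_j)|/c(R)^2$ points.
\end{proof}

\begin{alg}[following a guide]\label{alg:guide}
In the units of Definition~\ref{dfn:guide}, alternate the distance evaluations of the two scans below.
Return the first evaluated point $z$ with $d(q,z)\le1$.
\begin{enumerate}
\item Read the heavy list in order.
\item For $j=0,\dots,8$, let $z_{j+1}$ be the first entry of $L_j(z_j)$ within $2t_j+6\eta$ of $q$.
If there is no such entry, stop both scans and report \emph{failure}.
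\end{enumerate}
\end{alg}

\begin{lem}[cost of a guide]\label{lem:guide}
Let $(p,i)$ be a state with $d(q,p)\le4\cdot2^i$.
In time $O(c^2)$, Algorithm~\ref{alg:guide} fails or returns a point within $2^i$ of $q$.
If $d_1\le2^{i-7}$, it does not fail and takes time $O(\min\{c^2,\rho_i\})$, where $\rho_i=|\B(q,2^{i+4})|/|\B(q,2^{i-3})|$.
\end{lem}

\begin{dfn}[a guided cover tree $\G_M(R)$]
For an integer $M\geq1$, the \emph{guided cover tree} $\G_M(R)$ consists of $\T(R)$, the level $i_0$, and a record for each state $(p,i)$ of weight at least $M$.
The record holds the weight, frontier and guide.
For every $z\in Y$, it also holds $p'=a_{i-1}(z)$, the level $i'=\nxt(p',i)$, and a pointer to the record of $(p',i')$ if that record exists.
\end{dfn}

\section{Construction Of a Guided Cover Tree}\label{sec:build}

This section builds $\G_M(R)$ deterministically and shows that a threshold $M=c(R)^{O(1)}$ reduces its size to $O(n)$.
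Both lemmas are proved in Appendix~\ref{app:build}.

\begin{lem}[local lists]\label{lem:local}
Fix a constant $\alpha\geq2$ and set $e=\lceil\log_2(8\alpha+9)\rceil$.
Given a compressed cover tree on a subset of $R$ and a point $x\in R$, the sets $A_i=C_i\cap\B(x,\alpha2^i)$ change at $O(c(R)\log n)$ levels $i$.
All these sets can be found in total time $O(\kappa^ec(R)\log n)$.
\end{lem}

\begin{lem}[number of states]\label{lem:states}
There are at most $5\kappa^6n$ states.
At most $5\kappa^6c(R)^7n/M$ of them have weight at least $M$.
\end{lem}

\begin{thm}[construction of $\G_M(R)$]\label{thm:build}
The tree $\G_1(R)$ has size $\kappa^{O(1)}n$ and can be built in time $O(\kappa^8c(R)\,n\log n+\kappa^{O(1)}n)$.
In the same time, one can build $\G_M(R)$ of size $O(n)$ for some $M\le c(R)^{O(1)}$.
\end{thm}
\begin{proof}
Insert the points one at a time.
For a new point $x$, use Lemma~\ref{lem:local} with $\alpha=2$ to find the least $j$ with $d(x,C_j)\le2^j$.
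Set $l(x)=j-1$ and attach $x$ to a closest point of $C_j$.
The minimality of $j$ keeps all sets $C_i$ sparse.

On the finished tree, compute the subtree sizes and apply Lemma~\ref{lem:local} with $\alpha=19$ to every point.
This gives all states, frontiers and weights.
A guide depends only on the points of $C_{i-8}\cap\B(p,10\cdot2^i)$ and their cell sizes.
By (\ref{eq:cell}), they are found by descending eight levels from $N(p,i)$.
By Lemma~\ref{lem:pack}, each record takes $\kappa^{O(1)}$ time and space.

The level of a state lies in $[l(v)-3,l(v)+1]$ for one of the points $v\in\{p,u\}$ in Definition~\ref{dfn:state}, because $C_{i+4}$ is $2^{i+4}$-sparse.
After sorting these at most $5n$ integers, we can bucket the states by level.
An upward sweep that remembers the latest state of each point then sets all pointers.

Finally, bucket the records by weight and take the least $M$ for which those of weight at least $M$ occupy at most $n$ words.
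Lemma~\ref{lem:states} gives the stated bounds on time, size and $M$.
\end{proof}

\section{Optimal $k$-Nearest Neighbor Search Algorithm}\label{sec:search}

The search first follows guides down the tree.
It then finishes either in the tree itself or in short tables of neighbors.
The lemmas of this section are proved in Appendix~\ref{app:search}.

\begin{alg}[descent in $\G_M(R)$ with a threshold $K\geq M$]\label{alg:descent}\leavevmode
\begin{enumerate}
\item Set $(p,i)\leftarrow(r,i_0)$ and $(A,i_A)\leftarrow(\{r\},i_0)$.
\item While $i\neq-\infty$, $d(q,p)\le4\cdot2^i$ and $\omega(p,i)\geq K$:
\begin{enumerate}
\item set $(A,i_A)\leftarrow(N(p,i),i)$;
\item run Algorithm~\ref{alg:guide} and leave the loop if it fails;
\item for the returned point $z$, set $p\leftarrow a_{i-1}(z)$ and then $i\leftarrow\nxt(p,i)$.
\end{enumerate}
\item Return $p$ and $(A,i_A)$.
\end{enumerate}
\end{alg}

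A missing record means that $\omega(p,i)<M\le K$, so the loop uses only stored data.

\begin{lem}[descent]\label{lem:descent}
Algorithm~\ref{alg:descent} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It takes time $O(c^2\log_cn)$.
\item If $K\geq k$, the cells $S_{i_A}(u)$, $u\in A$, cover $\B(q,d_k)$.
\item All but $O(1)$ occupied scales $j\le i_A$ of $q$ satisfy $|\B(q,2^j)|<K$.
\item If $K=1$, the returned point satisfies $d(q,p)\le2^9d_1$.
\end{enumerate}
\end{lem}

The next algorithm adapts \cite[Algorithm~4.3]{EK} and its $\lambda$-point.
It uses linear-time selection \cite{BFPRT} instead of a heap.
It also stops later, so that the final scan stays within $2d_k$ of $q$.

\begin{alg}[refinement of a list $A\subseteq C_i$, starting from $i=i_A$]\label{alg:refine}\leavevmode
\begin{enumerate}
\item Find the least $\lambda$ such that the cells $S_i(u)$ with $u\in A$ and $d(q,u)\le\lambda$ contain at least $k$ points in total.
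\item Delete from $A$ every $u$ with $d(q,u)>\lambda+4\cdot2^i$.
\item If $\lambda\geq10\cdot2^i$, or if no point of $A$ has a child of level below $i$, output the $k$ points of $\bigcup_{u\in A}S_i(u)$ closest to $q$ and stop.
\item Let $j$ be the largest level below $i$ of a child of a point of $A$.
If $j=i-1$, add all such children of level $j$ to $A$ and set $i\leftarrow j$.
Otherwise set $i\leftarrow j+1$.
Go to step 1.
\end{enumerate}
\end{alg}

Let $\Lambda$ be the maximum of $|C_i\cap\B(p,60\cdot2^i)|$ over all $i$ and $p\in C_i$.
Lemmas~\ref{lem:gap} and~\ref{lem:pack} give $2\le\Lambda\le\kappa^8$.

\begin{lem}[refinement]\label{lem:refine}
On the output of Algorithm~\ref{alg:descent} with $K\geq k$, Algorithm~\ref{alg:refine} finds $k$ nearest neighbors in time $O(ck+\min\{\Lambda,\kappa^7\}(1+J))$.
Here $J$ is the number of occupied scales $j\le i_A$ of $q$ with $2^j>d_k/48$.
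\end{lem}

\begin{thm}[search in a guided cover tree]\label{thm:general}
Given $\G_M(R)$, one can find $k$ nearest neighbors of any $q\in X$ in worst-case time
$$O\big(c^2\log_cn+ck+\min\{\Lambda,\kappa^7\}(1+c\log M)\big).$$
\end{thm}
\begin{proof}
Run Algorithms~\ref{alg:descent} and~\ref{alg:refine} with $K=\max\{k,M\}$.
If $|\B(q,2^j)|<k$, then $2^j<d_k$, so at most six such scales are counted in $J$.
Lemmas~\ref{lem:descent}(c) and~\ref{lem:scales} now give $J=O(1+c\log M)$.
Add the times from Lemmas~\ref{lem:descent}(a) and~\ref{lem:refine}.
\end{proof}

\begin{cor}[search in linear space]\label{cor:linear}
A deterministic structure of size $O(n)$, built in time $O(\kappa^8c(R)\,n\log n+\kappa^{O(1)}n)$, finds $k$ nearest neighbors of any $q\in X$ in worst-case time
$$O(c^2\log_cn+ck+\kappa^7c\log c).$$
\end{cor}
\begin{proof}
The threshold in Theorem~\ref{thm:build} has $\log M=O(\log c)$.
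Apply Theorem~\ref{thm:general}.
\end{proof}

For $M=1$, Theorem~\ref{thm:general} already gives the time $O(T^*)$ unless $c^2+ck<\Lambda$.
In that case, all balls that matter after the descent are small enough to be stored explicitly.

\begin{dfn}[neighbor tables]
The \emph{table} of $p\in R$ lists $\min\{n,\Lambda^6\}$ nearest neighbors of $p$ by increasing distance from $p$, with the ends of all runs of equal distances marked.
For every prefix of the table, with largest distance $\rho$ from $p$, we also store a greedy $(4\rho/7)$-net of the prefix.
Its points are called \emph{centers}.
Each point of the prefix is assigned to the \emph{cluster} of one center within $4\rho/7$.
\end{dfn}

Every prefix has at most $\kappa^3$ centers by Lemma~\ref{lem:pack}.
Scanning sorted neighbors goes back to Orchard \cite{Or}.
Step R1 below is the sampling step of \cite{KR} with different radii.
The size ratio $c^2$ behind it also appears in the analysis of that walk in \cite{DGGS}.

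\begin{alg}[search in the tables]\label{alg:table}
Run Algorithm~\ref{alg:descent} on $\G_1(R)$ with $K=1$ to get $p$.
If $d(q,p)>0$, perform either R1--R2 (the randomized version) or D1--D2 (the deterministic version).
Then perform F.
Give up if a step needs to look beyond a table that is not all of $R$.
\begin{enumerate}
\item[R1.] Set $h=d(q,p)$ and read $\B(p,5h/3)$ in a uniformly random order.
As soon as a point within $2h/3$ of $q$ appears, make it the new $p$ and restart R1.
\item[R2.] Read the entries $x$ of the table of $p$ in order while $d(p,x)\le h+h'$, where $h'$ is the least distance to $q$ seen in this step, initially $h$.
Let $p$ be the point read that is closest to $q$.
\item[D1.] Set $\sigma=d(q,p)/5$ and evaluate the centers of $\B(p,6\sigma)$.
If one is within $31\sigma/7$ of $q$, make it the new $p$ and restart D1.
\item[D2.] Multiply $\sigma$ by $56/55$.
Evaluate the centers of $\B(p,6\sigma)$ and all clusters whose centers are within $31\sigma/7$ of $q$.
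If the closest evaluated point is within $\sigma$ of $q$, make it the new $p$.
Otherwise repeat D2.
\item[F.] Read the table of $p$ in order.
In the randomized version, read each run of equal distances in a uniformly random order.
After $k,2k,4k,\dots$ entries and at the end of the table, find the $k$th smallest distance $\hat d$ from $q$ to the entries read.
If all of $R$ has been read, or if the last entry $x$ has $d(p,x)\geq d(q,p)+\hat d$, output the $k$ closest entries and stop.
\end{enumerate}
\end{alg}

\begin{lem}[search in the tables]\label{lem:table}
Any output of Algorithm~\ref{alg:table} is correct.
If $c^2+ck<\Lambda$, the algorithm does not give up.
In this case, its time after the descent is $O(c^2+ck)$ in expectation for the randomized version, and $O(c^3+ck)$ for the deterministic version.
\end{lem}

\begin{thm}[optimal search]\label{thm:main}
For any $n$-point set $R\subseteq X$, one can deterministically build a structure of size $\kappa^{O(1)}n$ in time $\kappa^{O(1)}c(R)\,n\log n$ with the following properties.
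For every $q\in X$ and $1\le k\le n$, with $c=c(R\cup\{q\})$, it finds exact $k$ nearest neighbors of $q$
\begin{enumerate}[label=(\alph*)]
\item in expected time $O(\min\{n,\ c^2\log_cn+ck\})$ by a randomized algorithm;
\item in worst-case time $O(\min\{n,\ c^2\log_cn+ck+c^3\})$ by a deterministic algorithm.
\end{enumerate}
\end{thm}
\begin{proof}
Build $\G_1(R)$ by Theorem~\ref{thm:build} and compute $\Lambda$ by Lemma~\ref{lem:local} with $\alpha=60$.
Find the table of each $p\in R$ by Theorem~\ref{thm:general} with $q=p$.
Sorting a table and clustering its prefixes take $\kappa^{O(1)}$ time and space.

For a query, interleave the search of Theorem~\ref{thm:general} with $M=1$, Algorithm~\ref{alg:table}, and the brute-force search in time $O(n)$.
Return the first answer.
If $c^2+ck\geq\Lambda$, the first search takes time $O(T^*)$.
Otherwise apply Lemmas~\ref{lem:descent}(a) and~\ref{lem:table}.
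\end{proof}

\section{Lower Bounds For the Neighbor Search}\label{sec:lower}

In this section, $c$ is a parameter.
An \emph{$(n,c)$-instance} is a pair $(R,q)$ with $|R|=n$ and $c(R\cup\{q\})\le c$.
The \emph{cost} of a query is its number of distance evaluations plus the output size $k$.
All other computation is free.
A randomized algorithm must be correct with probability at least $2/3$ on every $(n,c)$-instance.
The full proofs are in Appendix~\ref{app:lower}.

\begin{thm}[general lower bound]\label{thm:lb}
Let $c\geq4$ and $1\le k\le n$.
Any randomized algorithm, even one that knows all distances within $R$, has expected cost $\Omega(\min\{n,\ c^2\log_cn+ck\})$ on some $(n,c)$-instance.
\end{thm}

The factor $c^2$ comes from a star.
Although $b^2$ equidistant points have expansion constant $b^2$, adding $b$ points halfway between all of them reduces it to $b+1$.

\begin{thm}[randomization is necessary]\label{thm:lbdet}
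Let $c\geq4$ and $1\le k\le n$.
Any deterministic algorithm, even one that knows all distances within $R$, has cost
$\Omega(\min\{n,\ c^2\log_cn+ck+c^2\min\{k,c\}\})$ on some $(n,c)$-instance.
\end{thm}

For $n\approx c^3$ and $k\approx c$, the randomized complexity is therefore $\Theta(c^2)$, while the deterministic complexity is $\Theta(c^3)$.

\begin{thm}[extra space is necessary]\label{thm:lbspace}
For all sufficiently large $c$ and all $1\le\beta\le\sqrt c$, there are $n\le c^3$ and $k\le c$ with the following property.
Suppose that a randomized structure keeps at most $\beta n$ bits about $R$, and that a query learns anything else only by evaluating distances within $R\cup\{q\}$.
Then its expected cost is $\Omega(c^3/\beta^2)$ on some $(n,c)$-instance.
\end{thm}

Here $T^*=O(c^2)$.
So the optimal time needs $\Omega(\sqrt c\,n)$ bits, and $O(n)$ words of $O(\log n)$ bits force the time $\Omega(c^3/\log^2c)$.

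\section{Discussion Of Contributions and Open Problems}

Theorems~\ref{thm:main} and~\ref{thm:lb} determine the query time of the exact $k$-nearest neighbor search in all three parameters $n,k,c$.
One might also want this time to be deterministic and to need only $O(n)$ space.
Theorems~\ref{thm:lbdet} and~\ref{thm:lbspace} show that each requirement alone makes it unattainable.
By Corollary~\ref{cor:linear}, both together cost only an additive term independent of $n$ and $k$.

Three questions remain open.
First, for $k<c$ and $n<c^c$, our deterministic bounds differ in the terms $c^2k$ and $c^3$.
Second, the additive term in $O(n)$ space is only known to lie between $c^3/\log^2c$ and $c^8\log c$.
Third, the exponents in the factors $\kappa^{O(1)}$ for space and preprocessing are large and were not optimized.
They would have to be reduced before guided cover trees could be used in practice.

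\begin{thebibliography}{99}\small
\bibitem{BKL} A. Beygelzimer, S. Kakade, J. Langford. Cover trees for nearest neighbor. \emph{ICML}, 2006.
\bibitem{BFPRT} M. Blum, R. Floyd, V. Pratt, R. Rivest, R. Tarjan. Time bounds for selection. \emph{J. Comput. Syst. Sci.} 7, 1973.
\bibitem{CDG} T.-H. H. Chan, M. Dinitz, A. Gupta. Spanners with slack. \emph{ESA}, 2006.
\bibitem{CG} R. Cole, L.-A. Gottlieb. Searching dynamic point sets in spaces with bounded doubling dimension. \emph{STOC}, 2006.
\bibitem{Cu} R. Curtin. \emph{Improving dual-tree algorithms}. PhD thesis, Georgia Institute of Technology, 2015.
\bibitem{DGGS} X. Ding, R. Garg, Y. Gu, Y. Sun. Parallel metric skip lists and nearest neighbor search. \emph{SPAA}, 2026. arXiv:2606.03129.
\bibitem{EK22} Y. Elkin, V. Kurlin. Counterexamples expose gaps in the proof of time complexity for cover trees introduced in 2006. arXiv:2208.09447, 2022.
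\bibitem{EK} Y. Elkin, V. Kurlin. A new near-linear time algorithm for $k$-nearest neighbor search using a compressed cover tree. \emph{ICML}, 2023. arXiv:2111.15478.
\bibitem{HM} S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{HKR} K. Hildrum, J. Kubiatowicz, S. Rao. Another way to find the nearest neighbor in growth-restricted metrics. Report UCB/CSD-03-1267, 2003.
\bibitem{KIM} A. Karbasi, S. Ioannidis, L. Massouli\'e. From small-world networks to comparison-based search. arXiv:1107.3059.
\bibitem{KR} D. Karger, M. Ruhl. Finding nearest neighbors in growth-restricted metrics. \emph{STOC}, 2002.
\bibitem{KL04} R. Krauthgamer, J. Lee. Navigating nets: simple algorithms for proximity search. \emph{SODA}, 2004.
\bibitem{KL05} R. Krauthgamer, J. Lee. The black-box complexity of nearest-neighbor search. \emph{Theoret. Comput. Sci.} 348, 2005.
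\bibitem{Or} M. Orchard. A fast nearest-neighbor search algorithm. \emph{ICASSP}, 1991.
\bibitem{Yao} A. Yao. Coherent functions and program checkers. \emph{STOC}, 1990.
\end{thebibliography}

\appendix

\section{Growth bounds and guides}\label{app:tree}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
For $p\in R$, we have $|\B(p,2t)|\le c(|\B(p,t)|+1)\le2c|\B(p,t)|$.
The bound $c\le n+1$ is trivial.
For $t<d_k$, the ball of radius $t$ around $q$ has at most $k$ points of $R\cup\{q\}$.
Double its radius $j$ times and let $t$ tend to $d_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
In this proof, balls are taken in $R\cup\{x\}$, and $\nu(t)$ is the size of the ball of radius $t$ around $x$.
Let $\rho=d(x,u)\in(2^j,2^{j+1}]$.
The balls $\B(u,5\rho/8)$ and $\B(x,\rho/4)$ are disjoint and lie in $\B(x,2\rho)$.
Doubling the radius of the first one covers the second.
Hence
$$\nu(2^{j+2})\geq\nu(2\rho)\geq(1+1/\gamma)\,\nu(\rho/4)\geq(1+1/\gamma)\,\nu(2^{j-2}).$$
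If $j_1<\dots<j_h$ are the scales in question from one residue class modulo $4$, then $M\geq\nu(2^{j_h-2})\geq(1+1/\gamma)^{h-1}$.
So $h=O(1+\gamma\log M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $p\in C_j$, let $(p,j)$ not be a state, and let $d(p,x)\le8\cdot2^j$.
By (\ref{eq:cell}), the point $a_{j-1}(x)$ is within $9\cdot2^j$ of $p$.
So $a_{j-1}(x)=p$ and $d(p,x)<2^j$.

Since $n\geq2$, it follows that the root has a state.
It has a highest one because $C_{j-1}=\{r\}$ for large $j$.
Applying the first claim to all $j>i_0$ gives $d(r,x)<2^{i_0+1}$ for all $x\in R$.
The argument above with $j=i_0+1$ then gives $a_{i_0}(x)=r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guide}]
Use units of $2^i$.
Since $0.4<t_8<0.401$, we have $2t_8+6\eta<1$ and $t_j\geq40\eta$ for $j\le8$.
So the light scan either fails or reaches a point within $1$ of $q$.
By Lemmas~\ref{lem:width} and~\ref{lem:balls}, it makes at most $36c^2$ evaluations.

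Now let $d_1\le\eta$, and set $y=a_{i-8}(x)$ for a nearest neighbor $x$ of $q$.
Then $d(q,y)\le2\eta$ and $y\in Y$.

\emph{The light scan.}
We show by induction that $y\in Z_j(z_j)$.
This holds for $j=0$ by the choice of $z_0$, because $Y$ has diameter at most $10\le3t_0-2\eta$.
Suppose that $y\in Z_j(z_j)$.
Some $v\in L_j(z_j)$ has $d(v,y)\le2t_j+4\eta$ and $w(v,t_{j+1})\le w(y,t_{j+1})$.
Since $d(q,v)\le2t_j+6\eta$, the point $z_{j+1}$ exists and comes no later than $v$.
Therefore
$$w(z_{j+1},t_{j+1})\le w(y,t_{j+1}),\qquad
d(z_{j+1},y)\le2t_j+8\eta\le\tfrac94t_j-2\eta=3t_{j+1}-2\eta.$$
This completes the induction, so the scan does not fail.

\emph{The heavy scan.}
Some entry $v$ has $d(v,y)\le\frac12+4\eta$ and $w(v,\frac14)\geq w(y,\frac14)\geq|\B(q,\frac18)|$.
Since $d(q,v)<1$, the scan ends no later than $v$.
The sets $\hat B(u,\frac14)$ for the entries $u$ up to $v$ are disjoint and lie in $\B(q,16)$.
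Each has at least $|\B(q,\frac18)|$ points, so there are at most $\rho_i$ such entries.
\end{proof}

\section{Details of the construction}\label{app:build}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For large $i$, the set $A_i$ consists of the root.
Since $\alpha2^{i-1}+2^i\le\alpha2^i$, every point of $A_{i-1}$ belongs to $A_i$ or is a child of level $i-1$ of a point of $A_i$.
All these candidates lie in $C_{i-1}\cap\B(x,(\alpha+1)2^i)$, so there are at most $\kappa^e$ of them.

Call $i$ \emph{critical} if some $u\in A_i$ has a child of level $i-1$ or has $d(x,u)>\alpha2^{i-1}$.
If $i$ is not critical, then $A_{i-1}=A_i$.
The next critical level is found from the child pointers and distances in time $O(|A_i|)$.

At a critical level $i$, either $u$ or its child is at a distance in $(2^{i-2},(\alpha+1)2^i]$ from $x$.
So $i$ is within $O(1)$ of an occupied scale of $x$.
By Lemma~\ref{lem:scales}, there are $O(c(R)\log n)$ critical levels.
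\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:states}]
The points $p,u$ in Definition~\ref{dfn:state} lie in $C_{i-1}$ and cannot both lie in $C_{i+4}$.
Charge the state to a point $v\in\{p,u\}$ with $i-1\le l(v)\le i+3$.
Given $v$, there are five choices of $i$ and at most $\kappa^6$ choices of $p\in C_i\cap\B(v,9\cdot2^i)$.
This proves the first bound.

Let $M\le n$, and let $V$ be the set of points charged by states of weight at least $M$.
Let $\rho(v)$ be the least radius with $|\B(v,\rho(v))|\geq M$.
By (\ref{eq:weight}), every $v\in V$ has $\rho(v)\le18\cdot2^i\le36\cdot2^{l(v)}$.

Take distinct $v,v'\in V$ with $l(v)\le l(v')$, and set $\delta=d(v,v')>2^{l(v)}$.
Then $\rho(v)<36\delta$ and $\rho(v')\le\rho(v)+\delta<37\delta$.
So the balls $\B(v,\rho(v)/128)$, $v\in V$, are disjoint.
Each has at least $M/c(R)^7$ points, which gives $|V|\le c(R)^7n/M$.
\end{proof}

\section{Analysis of the search algorithms}\label{app:search}

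\begin{proof}[Proof of Lemma~\ref{lem:descent}]
(a) Let the loop be entered at a state $(p,i)$.
The points $p,u$ of Definition~\ref{dfn:state} are within $13\cdot2^i$ of $q$ and more than $2^{i-1}$ apart.
So $q$ has an occupied scale in $[i-2,i+3]$.
The levels strictly decrease, so Lemma~\ref{lem:scales} bounds the number of iterations by $O(c\log n)=O(c^2\log_cn)$.

Every entered level has $d_1\le4\cdot2^i$.
Hence at most nine of them have $d_1>2^{i-7}$, and these cost $O(c^2)$ in total.
By Lemma~\ref{lem:guide}, every other level costs $O(\min\{c^2,\rho_i\})$.
Convexity of $\theta\mapsto c^{2\theta}$ on $[0,1]$ gives
$$\min\{c^2,\rho\}\le1+c^2\log_c\rho\qquad\text{for }\rho\geq1.$$
The product of the $\rho_i$ over these levels in one residue class modulo $7$ is at most $n$, by telescoping.
So $\sum\log_c\rho_i\le7\log_cn$, which proves (a).

(b) If the loop is never entered, use $S_{i_0}(r)=R$.
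Otherwise let $(p,i)$ be the last entered state.
Since $\omega(p,i)\geq k$, inequality (\ref{eq:weight}) gives $d_k\le13\cdot2^i$.
So every $x\in\B(q,d_k)$ has $d(p,a_i(x))\le(4+13+2)2^i$.

(c, d) Suppose first that the loop is never entered.
If $n<K$, there is nothing to prove.
Otherwise $d(q,r)>4\cdot2^{i_0}$, while all points are within $2\cdot2^{i_0}$ of $r$.
Then $d_1>d(q,r)/2>2^{i_0+1}$, and both claims hold.

Now let $i=i_A$ be the last entered level.
If its guide fails, then $d_1>2^{i-7}$, and again both claims hold.
Otherwise the loop ends at a pair $(p',i')$ with $h=d(q,p')\le2^{i+1}$.
If $i'<i-1$, Lemma~\ref{lem:gap} for $i'<j\le i-1$ shows that every $x\in R\setminus\{p'\}$ has $d(p',x)<2^{i'+1}$ or $d(p',x)>2^{i+2}$.
Hence
\begin{equation}\label{eq:gap}
d(p',x)<2^{i'+1}\qquad\text{or}\qquad d(q,x)>2^{i+1}\geq h.
\end{equation}

Suppose that $i'=-\infty$ or $h>4\cdot2^{i'}$.
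Then $i'<i-1$.
By (\ref{eq:gap}), every distance $d(q,x)\le2^{i+1}$ lies in $[h/2,3h/2]$.
So at most three scales $j\le i$ are occupied, and $h\le2d_1$.

In the remaining case, $h\le4\cdot2^{i'}$ and $\omega(p',i')<K$, which is impossible for $K=1$.
By (\ref{eq:weight}), $|\B(q,2^j)|<K$ for all $j\le i'$.
Every distance $d(q,x)\le2^{i+1}$ is at most $6\cdot2^{i'}$, trivially if $i'=i-1$ and by (\ref{eq:gap}) otherwise.
So at most two scales in $(i',i]$ are occupied.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Suppose that the cells of $A$ cover $\B(q,d_k)$ before step 1.
The cells counted for $\lambda$ hold at least $k$ points, so $d_k<\lambda+2\cdot2^i$ by (\ref{eq:cell}).
Every cell $S_i(u)$ that meets $\B(q,d_k)$ has $d(q,u)<d_k+2\cdot2^i$.
Therefore
\begin{equation}\label{eq:lambda}
|\lambda-d_k|<2\cdot2^i,
\end{equation}
and step 2 deletes no such cell.
Step 4 preserves the union of the cells.
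So the output is correct.

If $\lambda\geq10\cdot2^i$ in step 3, then $d_k>8\cdot2^i$.
Every scanned point $x$ then has $d(q,x)<\lambda+6\cdot2^i<d_k+8\cdot2^i<2d_k$.
By Lemma~\ref{lem:balls}, there are at most $ck$ such points.
In the other stopping case, all cells are single points.

The first list lies in a ball of radius $19\cdot2^{i_A}$.
After children are added at level $i-1$, the list lies in $C_{i-1}\cap\B(q,30\cdot2^{i-1})$.
So we always have $|A|\le\min\{\Lambda,\kappa^7\}$.
Step 1 takes time $O(|A|)$ by repeatedly splitting at the median distance and comparing the sum of cell sizes with the remaining count.
Thus each iteration costs $O(\min\{\Lambda,\kappa^7\})$, apart from the final scan.

Consider an iteration other than the last two, going from level $i$ to $i'\in\{j,j+1\}$.
A point of $A$ and its child of level $j$ are within $15\cdot2^i$ of $q$ and more than $2^j$ apart.
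So $q$ has an occupied scale $j'\in[i'-2,i+3]$.
Since the next iteration does not stop, (\ref{eq:lambda}) gives $d_k<12\cdot2^{i'}\le48\cdot2^{j'}$.
Any integer lies in at most seven of these intervals, and $j'\le i_A+3$.
So there are $O(1+J)$ iterations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
A ball around $p$ is located in its table by binary search in time $O(\log\Lambda)=O(\log c)$.
Random orders are generated by one swap per entry read, and the swaps are undone afterwards.
We use the following standard fact.
If $g$ of $N$ items are good, the $j$th good item in a uniformly random order has expected position
\begin{equation}\label{eq:position}
j(N+1)/(g+1).
\end{equation}
By Lemma~\ref{lem:descent}(d), we start with $d(q,p)\le2^9d_1$.
In steps R1--D2, we therefore have $d_1>0$ and $q\notin R$.

\emph{Step R1.}
There are $O(1)$ rounds, since each restart multiplies $h$ by at most $2/3$.
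The set $P=\B(p,5h/3)$ satisfies $\B(q,2h/3)\subseteq P\subseteq\B(q,8h/3)$.
With $g=|\B(q,2h/3)|$, we get $|P|+1\le c^2(g+1)$.
So a round reads at most $c^2$ points in expectation, by (\ref{eq:position}) if $g\geq1$ and directly if $g=0$.
At the end, $h<3d_1/2$.

\emph{Step R2.}
We always have $h'\geq d_1$, and a nearest neighbor lies in $\B(p,h+d_1)$.
So this step reads exactly $\B(p,h+d_1)$ and finds a nearest neighbor.
All points read are within $2h+d_1<4d_1$ of $q$.
By Lemma~\ref{lem:balls}, there are at most $c^2$ of them.

\emph{Steps D1 and D2.}
Here $d(q,p)\le5\sigma$.
If $d_1\le\sigma$, a nearest neighbor lies in $\B(p,6\sigma)$, and its center is within $\sigma+24\sigma/7=31\sigma/7$ of $q$.
Each restart of D1 multiplies $d(q,p)$ by at most $31/35$.
So D1 ends after $O(1)$ rounds with $d_1/5\le\sigma<d_1$.

Step D2 ends, with a nearest neighbor, in the first round in which $\sigma\geq d_1$.
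So it has $O(1)$ rounds, all with $\sigma<56d_1/55$.
The clusters it scans lie within $55\sigma/7<8d_1$ of $q$ and hold at most $c^3$ points.
Each round of D1 or D2 also evaluates at most $\kappa^3\le8c^3$ centers.

\emph{Step F.}
Now $d(q,p)=d_1$.
When the stopping test holds, every unread point is at distance at least $\hat d$ from $q$, so the output is correct.
The test holds once we have read $k$ points of $\B(q,d_k)$ and an entry with $d(p,x)\geq d_1+d_k$.
By doubling and linear-time selection, the time is proportional to the number of entries needed for this.
That number is at most $|P|+1$, where
$$\B(q,d_k)\subseteq P=\B(p,d_1+d_k)\subseteq\B(q,2d_1+d_k).$$
The case $d_k=0$ is trivial.
Otherwise Lemma~\ref{lem:balls} gives $|P|\le ck$ if $d_k>2d_1$, $|P|\le c^2$ if $d_k<2d_1$, and $|P|\le c^3$ if $d_k=2d_1$.
This proves the deterministic bound.

It remains to treat the randomized version for $d_k=2d_1>0$.
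Split $P$ into the set $P_0$ where $d(p,x)<3d_1$ and the run $P_1$ where $d(p,x)=3d_1$.
Then $|P_0|\le c^2$.
Set $g=|\B(q,d_k)|\geq k$ and $g_0=|P_0\cap\B(q,d_k)|$.
If $g_0\geq k$, one entry after $P_0$ suffices.
Otherwise $P_1\subseteq\B(q,2d_k)$ gives $|P_1|+1\le c(g+1)$.
By (\ref{eq:position}), the expected number of entries needed from $P_1$ is
$$\frac{(k-g_0)(|P_1|+1)}{g-g_0+1}\le\frac{k(|P_1|+1)}{g+1}\le ck.$$

Finally, all balls used in R1--D2 consist of points at distance less than $2^{11}d_1$ from $q$.
So every ball above has at most $\max\{c^{11},ck\}$ points.
If $c^2+ck<\Lambda$, this is less than $\Lambda^6$, and the tables suffice.
\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

For a finite metric space with positive integer weights, define the \emph{weighted expansion constant} by using total weights of balls in place of their sizes.

\begin{lem}[blocks and padding]\label{lem:blocks}
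Let $c\geq3$.
\begin{enumerate}[label=(\alph*)]
\item Let $G$ have weighted expansion constant at most $c$ and least distance $\delta$.
Replace each point of weight $w$ by a block of $w$ points with diameter at most $\delta/2$ and expansion constant at most $c$.
Keep the distances of $G$ between different blocks.
The resulting space has expansion constant at most $c$.
\item Equally spaced points on a line have expansion constant at most $3$.
\item A space $A$ with $c(A)\le c$ can be extended to any size $N\geq3|A|/2$ with expansion constant at most $c$.
Each new point is at one common distance from all points of $A$, which exceeds the diameter of $A$.
The new distances depend only on $|A|$, $N$ and an upper bound for this diameter.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $2t<\delta$, the balls of radii $t$ and $2t$ lie in one block.
Otherwise both are unions of whole blocks.

(b) If a ball has $a$ points on one side of its center, the doubled ball has at most $2a+1$ there.

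(c) If $N\le3|A|$, apply (a) to two distant points of weights $|A|$ and $N-|A|$.
Otherwise extend $A$ to size $\lceil N/2\rceil$ by induction, and then apply the first case.
\end{proof}

Unless specified otherwise, blocks are equally spaced points on a line.
By part (c) for $A=R\cup\{q\}$, it suffices to construct hard instances with $|R|\le n/2$.
Note also that adding at most one point to each of two concentric balls raises a bound on the ratio of their sizes by at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The cost is at least $k$, so we may assume $n\geq12$ and $k\le n/4$.
It suffices to prove the bounds $\Omega(\min\{n,c^2\log_cn\})$ and $\Omega(\min\{n,ck\})$ separately.

\emph{The first bound.}
We iterate a star in the way that \cite{KIM} iterates a uniform metric.
Set $b=\min\{\lfloor c\rfloor-2,\lfloor\sqrt{n/3}\rfloor\}\geq2$.
Let $G$ have $b$ hubs and $b^2$ leaves, with distance $\frac12$ between hubs, $1$ between a hub and a leaf, and $2$ between leaves.
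Balls around a leaf have sizes $1,b+1,b^2+b$ from the radii $0,1,2$ on.
Balls around a hub have sizes $1,b,b^2+b$ from the radii $0,\frac12,1$ on.
So $c(G)\le b+1$.

Take the largest $h\geq1$ with $(b^2+b)^h\le n/2$.
On $R=G^h$, set $d(x,y)=8^{-j}d(x_j,y_j)$, where $j$ is the first coordinate at which $x$ and $y$ differ.
By Lemma~\ref{lem:blocks}(a), $c(R)\le b+1$.
Choose $y\in R$ with independent uniformly random leaves as coordinates.
Set $d(q,y)=\ep$ for a tiny $\ep>0$, and $d(q,x)=d(y,x)$ for $x\neq y$.
Then $c(R\cup\{q\})\le b+2\le c$, and every correct answer contains $y$.

We answer evaluations by tests ``is $y_j$ this leaf?'', where $j$ is the first coordinate of $y$ that is still unknown.
No test is repeated.
Each evaluation needs at most one negative test, since a negative answer determines the distance.
When the algorithm halts, evaluate its $k$ reported points and then all other points.

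The numbers of negative tests at the $h$ coordinates are independent and uniform on $\{0,\dots,b^2-1\}$.
By symmetry, their sum $Z$ is at least $h(b^2-1)/2$ with probability at least $1/2$.
If the answer is correct, the cost is at least $Z$.
Both events occur with probability at least $1/6$, so the expected cost is at least $h(b^2-1)/12$.
If $b=\lfloor\sqrt{n/3}\rfloor$, this is $\Omega(n)$.
Otherwise $b\geq c/3$ and $c^{2h+3}>n$, so it is $\Omega(c^2\log_cn)$.

\emph{The second bound.}
Set $b=\lfloor c\rfloor-2$ and $f=\min\{bk,\lfloor n/4\rfloor\}\geq\max\{k,2\}$.
Take two blocks of $k$ and $f$ points at distance $1$.
Their union has expansion constant at most $b+1$.
Let $q$ be a point of the first block, and let $R$ consist of all other points.

For a uniformly random $y$ in the second block, decrease $d(q,y)$ to $1-\ep$, where $\ep$ is smaller than all distances.
This is a metric with expansion constant at most $b+2\le c$, and the answer must contain $y$.
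The previous argument with one coordinate gives the expected cost at least $(f-1)/12=\Omega(\min\{n,ck\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbdet}]
By Theorem~\ref{thm:lb}, it suffices to prove $\Omega(\min\{n,c^2k,c^3\})$.
Set $b=\lfloor c/4\rfloor$ and $\mu=\min\{k-1,\ b,\ \lfloor n/(2(b+1)^2)\rfloor\}$.
If $b<2$ or $\mu=0$, the required bound is $O(\min\{n,c^2\})$ and follows from Theorem~\ref{thm:lb}.
So let $b\geq2$ and $\mu\geq1$.

Take a tree with unit edges.
Its root $o$ has weight $b\mu$ and is adjacent to $b$ hubs of weight $\mu$.
Each hub has $b\mu$ leaves of weight $1$.
Add a point $p$ of weight $\mu$ and the query $q$ of weight $1$.
Choose any set $H$ of $b\mu$ leaves, set $d(p,q)=1$, and define the other distances as follows.
$$\begin{array}{c|cccc}
 & o & \text{a hub} & \text{a leaf in }H & \text{another leaf}\\ \hline
p & 3/2 & 2 & 3 & 3\\
q & 5/2 & 3 & 2 & 4
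\end{array}$$
Two leaves are at distance $2$ or $4$, and a hub and a leaf are at distance $1$ or $3$.
A direct check shows that all triangle inequalities hold for every $H$.
The set $R$ of all blocks other than $q$ has $\mu(b+1)^2\le n/2$ points and does not depend on $H$.

To bound the weighted expansion constant, set $\tau=0,1,\frac32,2,2$ when the center is $o$, a hub, $p$, a leaf, $q$, respectively.
A ball of radius $t\geq\tau$ contains $o$ or $H$, so doubling multiplies its weight by at most $b+3$.
If $t<\tau$, the doubled ball has at most $b\mu$ leaves, so its weight is at most $(3b+2)\mu$.
The smaller ball has weight at least $\mu$, unless its center is a leaf or $q$ and $t<1$.
In that case, the doubled ball has weight at most $\mu+1\le b+1$.
So $c(R\cup\{q\})\le3b+2\le c$.

An adversary answers $d(q,x)=4$ for the first $b^2\mu-b\mu$ leaves evaluated.
Suppose that the algorithm halts with cost at most $b^2\mu-b\mu$.
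Choose $H$ among the leaves that were neither evaluated nor reported.
Since $k>\mu$, every correct answer contains a leaf of $H$, so the algorithm is wrong.
Hence some $H$ forces the cost at least $b^2\mu/2=\Omega(\min\{n,c^2k,c^3\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbspace}]
Set $b=\lfloor(c-1)/4\rfloor$, $D=\lceil48\beta\rceil\le b$, $\mu=\lfloor b/D\rfloor$ and $N=b^2\mu$.

\emph{The reference set.}
Take a graph with unit edges.
A vertex $o$ of weight $b\mu$ is adjacent to $Db$ hubs $(j,a)$ of weight $\mu$, where $1\le j\le D$ and $1\le a\le b$.
There are $N$ further vertices of weight $1$, called leaves.
A leaf $x$ has $D$ \emph{letters} $w_j(x)\in\{1,\dots,b\}$ and is adjacent to the hubs $(j,w_j(x))$.
Replacing vertices by blocks gives a set $R_w$ of $n=b\mu+Db\mu+N\le3N\le c^3$ points, whose names do not depend on the array $w$.

Call $w$ \emph{good} if every hub has at most $2b\mu$ adjacent leaves.
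By the Chernoff bound, a uniformly random $w$ is good with probability at least $1-b^2e^{-b/3}\geq1/2$.
For a good $w$, we have $c(R_w)\le4b$ by the following cases.
\begin{itemize}
\item A ball containing $o$ has weight at least $n/(3b)$.
\item Around a hub with $t<1$, the weight grows from $\mu$ to at most $\mu+3b\mu$.
\item Around a leaf with $t<1$, it grows from $1$ to at most $1+D\mu\le1+b$.
\item Around a leaf with $1\le t<2$, it grows from at least $D\mu$ to at most $b\mu+Db\mu+2Db\mu$.
\end{itemize}

\emph{The queries.}
Fix a tiny $\ep>0$ and a set $F$ of $b$ points in the block of $o$.
For a leaf $y$ and an index $j$, let $v$ be the first point in the block of the hub $(j,w_j(y))$.
Define $q=q_{y,j}$ by $d(q,v)=\ep$ and, for $x\neq v$,
$$d(q,x)=\begin{cases}1+\ep&\text{if }d(v,x)=1\text{ and }x\notin F\cup\{y\},\\ d(v,x)&\text{otherwise.}\end{cases}$$
The only nontrivial triangle inequality is $1+\ep\le d(q,x')+d(x',x)$ for $x$ in the first case.
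If $x'$ is in the block of $v$, then $d(x',x)=1$ and $d(q,x')\geq\ep$.
For any other $x'\neq x$, we have $d(q,x')\geq1$ and $d(x',x)\geq\ep$.

Consider doubling a ball of radius $t$ around $q$.
For $t<\frac12$, the ratio is at most $3$.
For $\frac12\le t<1$, the size grows from $\mu+1$ to at most $\mu+1+3b\mu$.
For $1\le t<\frac32$, it grows from more than $b$ to at most $1+3b\mu+Db\mu\le1+4b^2$.
For $t\geq\frac32$, the ball contains the block of $o$.
So $c(R_w\cup\{q\})\le4b+1\le c$.
For $k=\mu+b+1\le c$, the unique correct answer is the block of $v$ together with $F$ and $y$.

\emph{Fixing the randomness.}
Suppose that the expected cost is always at most $T_0$, and set $T=\lfloor6T_0\rfloor$.
Say that a query \emph{succeeds} if it is answered correctly with cost at most $T$.
By Markov's inequality, this has probability at least $1/2$.
Fix all random bits so that at least half of the triples $(w,y,j)$ with good $w$ succeed.
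Then at least a third of the good arrays have at least $ND/4$ successful pairs $(y,j)$.
Call these arrays \emph{successful}.
They make up at least $1/6$ of all arrays.

\emph{A process that learns many letters.}
The rest is a counting argument over the stored bits, of the kind used against algorithms with advice since \cite{Yao}.
Fix a memory content $\pi$.
For each hub in turn, run the query algorithm with $\pi$ and the distances defined above, but with no special leaf $y$.
Treat each reported point as one more evaluation, and cut the run off at cost $T$.

Each evaluation needs at most one test about $w$, of one of two kinds: ``is $w_j(x)=a$?'' or ``is $w_j(x)=w_j(x')$ for some $j$?''.
The whole process makes at most $DbT$ tests.

Maintain a set of \emph{known} letters, initially empty.
An \emph{event} is a positive test that is not already witnessed by known letters.
At an event of the first kind, $w_j(x)$ becomes known.
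At an event of the second kind, $w_j(x)$ and $w_j(x')$ become known for the least witnessing $j$.

Let $w$ be successful and let $\pi$ be its memory content.
If $q_{y,j}$ succeeds, its run agrees with our run for the hub $(j,w_j(y))$ until $d(q,y)$ is evaluated or $y$ is reported.
So $w_j(y)$ becomes known.
Hence the process has at least $E=\lceil ND/8\rceil$ events.

\emph{Many events are unlikely.}
Now keep $\pi$ fixed and let $w$ be uniformly random.
Fix the positions of the first $E$ events among the tests.
A test that is not an event is positive exactly when known letters witness it.
So the letters revealed at earlier events determine the test made at the next event.

Give weight $b^{-s}$ to an outcome of an event that reveals $s$ new letters.
An event of the first kind has at most one outcome, of weight $1/b$.
For each $j$, an event of the second kind has at most one outcome of weight $1/b$, or $b$ outcomes of weight $1/b^2$.
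So the outcomes of any event have total weight at most $D/b$.
The probability that $w$ agrees with a sequence of outcomes is the product of their weights.
Therefore
$$\Pr[\text{at least }E\text{ events}]\le\binom{DbT}{E}\Big(\frac Db\Big)^E\le\Big(\frac{8eDT}{N}\Big)^E.$$
Suppose that $T\le N/(16eD)$.
Then this probability is at most $2^{-E}\le2^{-6\beta N}$.
There are at most $2^{3\beta N+1}$ memory contents, so the fraction of successful arrays is at most $2^{1-3\beta N}<1/6$, a contradiction.
Hence $6T_0>N/(16eD)=\Omega(c^3/\beta^2)$.
\end{proof}

\end{document}
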